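\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}

\begin{document}

\title{Ramsey numbers of graphs with a prescribed number of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can the Ramsey number $r(K_s,G)$ be if $G$ has $m$ edges? This problem goes back to work of Erd\H os, Faudree, Rousseau and Schelp in the 1980s. We show that the answer for $s=4$ is $m^{3/4+o(1)}$, and for every $s\ge 5$ we improve the exponent in Sudakov's lower bound.

For triangles we determine the answer up to a constant factor. It is
$$\Theta\left(\frac{m^{2/3}}{(\log m)^{1/3}}\right).$$
\end{abstract}

\section{Introduction}

The Ramsey number $r(K_s,G)$ is the least $N$ such that the complement of every $K_s$-free graph on $N$ vertices contains a copy of $G$. Following a question of Harary, Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS} considered the problem of estimating $f_s(m)$, the minimum of $r(K_s,G)$ over all graphs $G$ with $m$ edges. To our knowledge, the best bounds for fixed $s\ge3$ are those given by Sudakov~\cite{S} in 2007:
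\begin{equation}\label{eq:old}
c\left(\frac{m}{\log m}\right)^{\frac{s+1}{s+3}}\le f_s(m)\le C\,\frac{m^{\frac{s-1}{s}}}{(\log m)^{\frac{s-2}{s}}}.
\end{equation}
They differ by a factor $(\log m)^{1/3}$ when $s=3$, and by a power of $m$ when $s\ge4$.

Much more is known when $G$ is complete. Kim~\cite{K} found the order of $r(K_3,K_t)$, and the estimate $r(K_s,K_t)=t^{s-1+o(1)}$ was proved by Mattheus and Verstra\"ete~\cite{MaV} for $s=4$ and by Brada\v c~\cite{Br} in general. These theorems give no lower bound on $f_s(m)$. The graph $G$ may be bipartite, and it may have as many vertices as the graph in which we seek it, so a bound on the independence number does not exclude it.

Our first result improves the exponent in the lower bound of (\ref{eq:old}) for all $s\ge4$.

\begin{theorem}\label{main}
Fix $s\ge4$ and let
$$\beta=\frac{s(s-1)}{2(s-2)}=\frac{s+1}{2}+\frac1{s-2}.$$
There exists $c_s>0$ such that every graph $G$ of average degree $d\ge2$ satisfies
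$$r(K_s,G)\ge c_s\left(\frac{d}{(\log d)^{3s}}\right)^{\beta},$$
and such that for all $m\ge2$,
$$f_s(m)\ge c_s\left(\frac{m}{(\log m)^{3s}}\right)^{\frac{\beta}{\beta+1}}.$$
\end{theorem}

{\bf Remarks.}
\begin{enumerate}
\item When $s=4$ we have $\beta=3$. The exponent $5/7$ in (\ref{eq:old}) rises to $3/4$, which matches the upper bound. Thus
$$f_4(m)=m^{3/4}(\log m)^{-\Theta(1)}.$$
We also obtain $r(K_4,K_{d,d})=d^{3+o(1)}$.

\item For $s\ge5$ a gap remains. For example, the exponent for $s=5$ rises from $3/4$ to $10/13$, while the upper bound has exponent $4/5$. We have not tried to optimize the powers of the logarithm.

\item Our starting point is an idea of Bohman and Mubayi~\cite{BM}. To find independent sets in a graph with a given number of $s$-cliques, they pass to a random set of vertices that is just small enough for the surviving cliques to be harmless. We use the same step to build Ramsey graphs. The orthogonality graph of an elliptic quadric over $\mathbb F_q$ has many $s$-cliques, but about $q$ times fewer than a random graph of the same density. We sample it until a typical edge lies in a bounded number of them. The factor $q$ accounts for the term $1/(s-2)$ in $\beta$.
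\end{enumerate}

For triangles only the logarithmic factor is in question, and a different construction determines it.

\begin{theorem}\label{s=3}
There exists $c>0$ such that every graph $G$ of average degree $d\ge2$ satisfies $r(K_3,G)\ge c\,d^2/\log d$. Moreover,
$$f_3(m)=\Theta\left(\frac{m^{2/3}}{(\log m)^{1/3}}\right).$$
\end{theorem}

Burr, Erd\H os, Faudree, Rousseau and Schelp~\cite{BEFRS} asked for the largest number of edges in a connected $n$-vertex graph $G$ with $r(K_3,G)=2n-1$, and they showed that it is $\Omega(n^{3/2}\sqrt{\log n})$. By Theorem~\ref{s=3} this is the correct order.

Several of our tools come from earlier work. Mubayi and Verstra\"ete~\cite{MuV} obtained Ramsey graphs by sampling $K_s$-free pseudorandom graphs, and Step~1 below adapts the counting argument of Alon and R\"odl~\cite{AR} on which they rely. Orthogonality graphs were used to construct clique-free pseudorandom graphs in~\cite{AK,BIP}. The first assertion of Theorem~\ref{s=3} is Kim's theorem when $G$ is complete (see~\cite{HHHKP} for a recent short proof), and it follows from work of Guo and Warnke~\cite{GW} when $G=K_{d,d}$. Our proof adds one vertex at a time and chooses its neighborhood by a reweighting rule that Martinsson~\cite{M} used for fractional coloring.

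\section{Proof of Theorem~\ref{main}}

Logarithms are natural unless a base is shown, and implicit constants may depend on $s$. Let $q$ be a sufficiently large prime and put $N=\lfloor q^\beta/128\rfloor$. We will show that
\begin{equation}\label{eq:goal}
r(K_s,G)>N\quad\text{whenever $G$ has average degree } d\ge q(\log q)^{3s}.
\end{equation}
The first bound in the theorem then follows from Bertrand's postulate. For the second, let $x=(m/(\log m)^{3s})^{1/(\beta+1)}$ and choose $q\in[x/2,x]$. A graph $G$ with $m$ edges either has more than $N$ vertices or has average degree at least $m/q^\beta\ge q(\log q)^{3s}$. In both cases $r(K_s,G)>N$.

Since $s\ge4$ we have $\beta\le s-1$, and so
\begin{equation}\label{eq:N}
N\le q^{s-1}/128.
\end{equation}
Set $D=\lceil q(\log q)^2\rceil$ and $\ell=\lceil(\log q)^{3s-4}\rceil$.

We first pass to a convenient subgraph of $G$. There is a bipartite subgraph of minimum degree at least $d/4$, with parts $A_0,B_0$ where $|A_0|\le|B_0|$. Form $A$ by keeping each vertex of $A_0$ independently with probability $1/(4\log_2N)$. With probability at least $1/2$ we have $|A|\le|A_0|/(2\log_2N)$. The expected number of neighbors in $A$ of a vertex of $B_0$ is at least $d/(16\log_2N)\ge2\ell D$. By the inequalities of Chernoff and Markov, with probability $1-o(1)$ at least half the vertices of $B_0$ have at least $\ell D$ neighbors in $A$. Hence $G$ contains a bipartite graph $F$ with nonempty parts $A,B$ such that every vertex of $B$ has degree exactly $\ell D$ and
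\begin{equation}\label{eq:AB}
|B|\ge|A|\log_2N.
\end{equation}
For each $b\in B$, fix a partition of its neighborhood into $\ell$ \emph{blocks} of size $D$.

{\bf The quadric.}
Take a nondegenerate elliptic quadratic form on $\mathbb F_q^{2s}$, and let $P$ be its set of singular projective points. Write $x\perp y$ for orthogonality under the associated bilinear form, so that $x\perp x$ for all $x\in P$. A \emph{generator} is a maximal totally singular subspace. Put
$$n_j=\frac{(q^j+1)(q^{j-1}-1)}{q-1}.$$
We need the following standard facts (see, e.g., \cite[Chapter 2]{BVM}).
\begin{enumerate}
\item[(Q1)] There are $n=n_s$ points in $P$, and each is orthogonal to $k=1+qn_{s-1}$ points of $P$.
\item[(Q2)] For distinct $y,z\in P$, the number of points of $P$ orthogonal to both is $n_{s-1}$ if $y\not\perp z$. If $y\perp z$, it is $1+q+q^2n_{s-2}=n_{s-1}-q^{s-1}+q^{s-2}$.
\item[(Q3)] Every set of pairwise orthogonal points of $P$ lies in a generator. Generators have vector dimension $s-1$, so each contains a fraction $1/(q^s+1)$ of $P$. Two distinct orthogonal points lie in exactly $\prod_{i=2}^{s-2}(q^i+1)$ generators.
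\end{enumerate}
In particular $q^{2s-2}\le n\le2q^{2s-2}$ and $k\ge q^{2s-3}$. For $L\subseteq P$ write $\mu(L)=|L|/n$.

\begin{lemma}\label{expand}
Suppose that $\mu(L)\ge q^{1-s}$ and that $x\in P$ is uniformly random. The probability that $x$ is orthogonal to fewer than $|L|/(4q)$ points of $L$ is at most $8q^{2-s}$.
\end{lemma}

\begin{proof}
Let $Z$ count the points of $L$ orthogonal to $x$. Then $\E Z=k|L|/n$, which is at least $|L|/(2q)$ and at least $q^{s-2}$. The formulas in (Q1) give
$$n\,n_{s-1}-k^2=k(q^{s-1}-q^{s-2})-q^{2s-3}\le k^2q^{2-s}.$$
So by (Q2), two given distinct points are both orthogonal to $x$ with probability at most $n_{s-1}/n\le(1+q^{2-s})(k/n)^2$. Therefore
$$\operatorname{Var}Z\le\E Z+q^{2-s}(\E Z)^2\le2q^{2-s}(\E Z)^2,$$
and Chebyshev's inequality gives $\P(Z<\E Z/2)\le8q^{2-s}$.
\end{proof}

Now choose $x_1,\dots,x_N\in P$ independently and uniformly. Let $H$ be the graph on $[N]$ in which distinct $i,j$ are adjacent if $x_i\perp x_j$. By (\ref{eq:N}), the points $x_i$ are distinct with probability at least $1-N^2/n>0.99$. In Steps 1--3 we establish three further properties, each of which holds with probability $1-o(1)$.

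{\bf Step 1.} \emph{For $S\subseteq[N]$, let $L(S)$ be the set of points of $P$ orthogonal to no $x_i$ with $i\in S$. Then $\mu(L(S))<q^{1-s}$ for every $S$ of size $D$.}

Fix $S$ and reveal its points one at a time, keeping track of the set $L$ of points orthogonal to none of those revealed. Call a step \emph{slow} if $\mu(L)\ge q^{1-s}$ before the step and fewer than $|L|/(4q)$ points are removed. By Lemma~\ref{expand}, each step is slow with conditional probability at most $8q^{2-s}$.

Let $h=\lceil4sq\log q\rceil$, so that $(1-1/(4q))^h<q^{1-s}$. If $\mu(L(S))\ge q^{1-s}$, then at least $D-h$ steps were slow. By (\ref{eq:N}), the probability that this happens for some $S$ is at most
$$\binom ND2^D(8q^{2-s})^{D-h}\le\left(\frac{16eNq^{2-s}}{D}\right)^Dq^{sh}\le(\log q)^{-2D}e^{O(D)}=o(1).$$

{\bf Step 2.} \emph{Every injection $\phi:V(F)\to[N]$ maps at least $\ell|B|/4$ edges of $F$ to edges of $H$.}

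Given an injection $\phi:A\to[N]$ and $b\in B$, let $L_b$ be the set of points that lie in $L(\phi(S))$ for at least half of the blocks $S$ of $b$. This set is determined by the points $x_i$ with $i\in\phi(A)$. If the property in Step~1 holds, then $\mu(L_b)\le2q^{1-s}$ by averaging.

Suppose that the property in Step~1 holds and that $\phi$ violates the present one. Then there is a set $B'\subseteq B$ of size $\lceil|B|/2\rceil$ such that each $b\in B'$ has fewer than $\ell/2$ of its edges mapped to $H$. Hence
\begin{equation}\label{eq:poor}
\mu(L_b)\le2q^{1-s}\quad\text{and}\quad x_{\phi(b)}\in L_b\qquad\text{for all }b\in B'.
\end{equation}
Fix $B'$ and the restriction of $\phi$ to $A\cup B'$. Conditioning on the points indexed by $\phi(A)$ shows that (\ref{eq:poor}) has probability at most $(2q^{1-s})^{|B'|}$. By (\ref{eq:N}) and (\ref{eq:AB}), the sum over all choices is at most
$$2^{|B|}N^{|A|}(2Nq^{1-s})^{|B'|}\le4^{|B|}\,64^{-|B|/2}=2^{-|B|}=o(1).$$

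We turn to the cliques of $H$. An edge may lie in many $s$-cliques because of linear dependencies among the $x_i$, so we count certain subcliques instead. Let $\gamma=q^{\beta-s}/2$, and note that $N/(q^s+1)\le\gamma$. For $J\subseteq[N]$ with $2\le|J|\le s$, let $g(J)$ be the number of generators containing $\{x_i:i\in J\}$. Call $J$ \emph{heavy} if
$$g(J)\gamma^{s-|J|}\ge1.$$
By (Q3), every $s$-clique of $H$ is heavy. On the other hand $(s-\beta)(s-2)=s(s-3)/2$, so a pair $J$ with distinct points satisfies
\begin{equation}\label{eq:pair}
g(J)\gamma^{s-2}\le2q^{s(s-3)/2}\gamma^{s-2}=2^{3-s}<1
\end{equation}
and is not heavy. A heavy set is \emph{minimal} if it has no heavy proper subset.

{\bf Step 3.} \emph{Every pair in $[N]$ lies in $O((\log q)^{s-2})$ minimal heavy sets.}

Fix $J$ with $2\le|J|<s$ and an integer $u$ with $1\le u\le s-|J|$. Condition on the points indexed by $J$, and suppose that $J$ is not heavy. For a $u$-set $U$ disjoint from $J$ we have $\E\,g(J\cup U)=g(J)(q^s+1)^{-u}$. Markov's inequality gives
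$$\P(J\cup U\text{ is heavy})\le g(J)(\gamma/N)^u\gamma^{s-|J|-u}<N^{-u}.$$
These events are independent for pairwise disjoint sets $U$. Let $t=\lceil\log q\rceil$. There are at most $N^{ut}/t!$ families of $t$ disjoint $u$-sets, so the probability that $J\cup U$ is heavy for all $U$ in some such family is at most $1/t!$. Since $t!$ grows faster than any power of $q$, with probability $1-o(1)$ this occurs for no $u$ and no non-heavy $J$.

The sunflower lemma~\cite{ER} states that among more than $j!\,(t-1)^j$ distinct sets of size $j$, there are $t$ whose pairwise intersections are all equal. Suppose that some pair lies in more than $j!\,t^j$ minimal heavy sets of size $j+2$. Then $t$ of them form a sunflower whose kernel $J$ contains the pair. By minimality $J$ is not heavy, and we have just excluded this configuration. Summing over $j\le s-2$ completes the step.

{\bf Step 4.} \emph{Removing the cliques.}

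Fix distinct points $x_1,\dots,x_N$ with the three properties above. Say that two edges of $H$ \emph{conflict} if they lie in a common minimal heavy set. By Step~3, there is an integer $\Lambda=O((\log q)^{s-2})$, with $\Lambda\ge2$, such that every edge conflicts with fewer than $\Lambda$ others. Mark each edge independently with probability $1/\Lambda$, and let $H'$ consist of the marked edges that conflict with no other marked edge. Every $s$-clique of $H$ contains a minimal heavy set, and by (\ref{eq:pair}) this set has at least three vertices. So $H'$ is $K_s$-free.

Each edge of $H$ belongs to $H'$ with probability at least $\Lambda^{-1}(1-1/\Lambda)^{\Lambda-1}\ge1/(3\Lambda)$. From any $M$ edges we can greedily select at least $M/\Lambda^2$ whose closed neighborhoods in the conflict graph are disjoint, and these belong to $H'$ independently. By Step~2, the probability that some injection $V(F)\to[N]$ maps no edge of $F$ to $H'$ is at most
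$$N^{2|B|}\exp\left(-\frac{\ell|B|}{12\Lambda^3}\right).$$
This is less than $1$ because $\ell/\Lambda^3=\Omega((\log q)^2)$. Thus, for some outcome, the complement of $H'$ contains no copy of $F$ and hence no copy of $G$. This proves (\ref{eq:goal}). \qed

\section{Proof of Theorem~\ref{s=3}}

The main work is in the lower bounds. We will apply Freedman's inequality~\cite{F} in the following form.

\begin{theorem}\label{freedman}
Let $Y_0,Y_1,\dots$ be a finite martingale and let $K,V>0$. Suppose that $Y_i-Y_{i-1}\le K$ for all $i$, and that the conditional variances of the increments always sum to at most $V$. Then for all $a>0$,
$$\P\left(\max_i\,(Y_i-Y_0)\ge a\right)\le\left(\frac{eV}{aK}\right)^{a/K}.$$
\end{theorem}

Let $N$ be sufficiently large and set
$$p=\frac1{100}\sqrt{\frac{\log N}{N}},\qquad\Delta=\lfloor10pN\rfloor,\qquad\omega=N^{-0.49},\qquad k=\left\lceil5000\sqrt{N\log N}\right\rceil.$$
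We will show that
\begin{equation}\label{eq:goal3}
r(K_3,G)>N\quad\text{whenever $G$ has average degree at least }4k.
\end{equation}
Taking $N=\lfloor cd^2/\log d\rfloor$ with $c$ small gives the first assertion of the theorem. Also, a graph with at least $2kN$ edges either has more than $N$ vertices or has average degree at least $4k$. So $f_3(m)>N$ whenever $m\ge2kN$, which is the required lower bound on $f_3(m)$.

Write $\Gamma(v)$ for the neighborhood of a vertex $v$. Call a graph \emph{admissible} if it has at most $N$ vertices, its maximum degree is at most $\Delta$, and any two of its vertices have at most $N^{0.05}$ common neighbors.

\begin{lemma}\label{indep}
For every admissible graph $H$ there is a random procedure that fails with probability at most $N^{-2}$, and otherwise returns an independent set $I$, with the following properties.
\begin{enumerate}
\item[(a)] The returned set satisfies $|I|\le6pN$ and $|I\cap\Gamma(v)|\le N^{0.04}$ for all $v$.
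\item[(b)] The probability of returning a set that contains a given vertex is at most $p$. For two given vertices it is at most $\omega^2$.
\item[(c)] If $S\subseteq V(H)$ and $|S|\le N^{0.6}$, then the probability of returning a set disjoint from $S$ is at most $2e^{-p|S|/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=2p\Delta$, so that $0.001\log N\le\tau\le0.002\log N$. Partition $V(H)$ into at most $\lceil N/\Delta\rceil$ sets of size at most $\Delta$. These sets and the neighborhoods $\Gamma(v)$ are called \emph{watched}.

Start with $I=\emptyset$, give every vertex the weight $w(v)=p$, and write $w(S)=\sum_{v\in S}w(v)$. Treat the vertices in a fixed order. When $u$ is treated, with probability $w(u)$ we add $u$ to $I$ and set the weights of its later neighbors to $0$. Otherwise we divide the weights of its later neighbors by $1-w(u)$. After each step, we stop and fail if some watched set has weight greater than $\tau$. At the end we also fail if (a) does not hold. The set $I$ is always independent, and the weight of a treated vertex never changes again.

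As long as we have not stopped, all weights are at most $\omega$. Indeed, by induction each treated vertex $u$ has $w(u)\le\omega\le1/2$, so $(1-w(u))^{-1}\le e^{2w(u)}$. Hence every vertex $v$ has
$$w(v)\le pe^{2w(\Gamma(v))}\le pe^{2\tau}\le pN^{0.004}\le\omega.$$
In particular the procedure is well defined. If we freeze the weights when we stop, then each $w(v)$ is a martingale with initial value $p$. This and the bound $w(v)\le\omega$ give (b).

Fix $S$ with $|S|\le N^{0.6}$ and consider the martingale $w(S)$. Just before $u$ is treated, let $X$ be the total weight of its later neighbors in $S$. Then $X\le\tau$ and $X\le\omega|\Gamma(u)\cap S|$. The step either decreases $w(S)$ by $X\le\tau$ or increases it by $Xw(u)/(1-w(u))\le2\omega\tau\le1$. Its conditional variance is $X^2w(u)/(1-w(u))$. Since $H$ is admissible, these variances sum to at most
\begin{equation}\label{eq:var}
2\omega^3\sum_u|\Gamma(u)\cap S|^2\le2\omega^3\left(|S|\Delta+|S|^2N^{0.05}\right)\le N^{-0.2}.
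\end{equation}

We now bound the probability of failure. There are at most $2N$ watched sets. Each has size at most $\Delta\le N^{0.6}$ and initial weight at most $\tau/2$. By (\ref{eq:var}) and Theorem~\ref{freedman} with $K=1$, its weight ever exceeds $\tau$ with probability at most $N^{-0.1\tau}=e^{-\Omega((\log N)^2)}$. If we never stop, the final total weight is at most $\tau\lceil N/\Delta\rceil\le3pN$. The quantity
$$2^{|I|}\exp\Big(-\sum_{u\text{ treated}}w(u)\Big)$$
is a supermartingale, because $(1+x)e^{-x}\le1$. So the probability that we never stop and $|I|>6pN$ is at most $(e/4)^{3pN}$. Finally, $|I\cap\Gamma(v)|$ is stochastically dominated by $\mathrm{Bin}(\Delta,\omega)$, which has mean at most $N^{0.02}$ and exceeds $N^{0.04}$ with probability at most $2^{-N^{0.04}}$. Altogether we fail with probability at most $N^{-2}$.

For (c), put $a=p|S|/2$. We may assume $a\ge1/2$, as otherwise the bound exceeds $1$. Apply Theorem~\ref{freedman} to $-w(S)$ with $K=\tau$. The final value of $w(S)$ is less than $a$ with probability at most
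$$\left(\frac{eN^{-0.2}}{a\tau}\right)^{a/\tau}\le N^{-0.2a/\tau}\le e^{-a}.$$
Moreover,
$$\mathbf 1_{\{I\cap S=\emptyset\}}\exp\Big(\sum_{u\in S\text{ treated}}w(u)\Big)$$
is a supermartingale, because $(1-x)e^x\le1$. Hence the probability that all vertices are treated, $w(S)\ge a$ at the end, and $I\cap S=\emptyset$ is also at most $e^{-a}$. Adding the two bounds gives (c).
\end{proof}

We now prove (\ref{eq:goal3}). We may assume that $G$ has at most $N$ vertices.

{\bf Step 1.} \emph{There is a nonempty subgraph $F\subseteq G$ with maximum degree at most $N^{0.6}$ and $|E(F)|\ge k|V(F)|/18$.}

Take a bipartite subgraph of $G$ with minimum degree at least $k$ and parts $A,B$, where $|A|\le|B|$. Keep exactly $k$ edges at each vertex of $B$. Let $A_0$ consist of the vertices of $A$ that now have degree at most $N^{0.6}$. For $1\le i\le8$, let $A_i$ consist of those with degree in $(N^{0.55+i/20},N^{0.6+i/20}]$. Some $A_i$ meets at least $k|B|/9$ edges. If $i=0$, let $F$ be the graph between $A_0$ and $B$.

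Otherwise let $t=\lceil2N^{i/20}\rceil$ and partition $B$ at random into $t$ parts. By Chernoff's inequality, there is a partition in which every vertex of $A_i$ has at most $N^{0.6}$ neighbors in each part. Since $|A_i|\le k|B|N^{-0.55-i/20}$, we have $t|A_i|\le3kN^{-0.55}|B|\le|B|$. Consider the $t$ graphs between $A_i$ and the parts. Their numbers of edges sum to at least $k|B|/9$, and their numbers of vertices sum to at most $2|B|$. One of them serves as $F$.

{\bf Step 2.} \emph{Building a triangle-free graph.}

Let $H_0$ have no vertices. For $v=1,\dots,N$, apply Lemma~\ref{indep} to $H_{v-1}$, and form $H_v$ by joining a new vertex $v$ to the returned set $I_v$. Abort if the procedure fails or if $H_v$ is not admissible. Since each $I_v$ is independent, all these graphs are triangle-free.

We claim that we abort with probability $o(1)$. The probability that some run of the procedure fails is at most $1/N$. By (b), the number of later neighbors of a vertex is stochastically dominated by $\mathrm{Bin}(N,p)$. Likewise, for $u<v$, the number of common neighbors of $u$ and $v$ that come after $v$ is dominated by $\mathrm{Bin}(N,\omega^2)$. With probability $1-o(1)$ these numbers are at most $2pN$ and $N^{0.04}$ respectively, for all vertices and all pairs. By (a), the vertex $v$ has at most $6pN$ earlier neighbors, and at most $N^{0.04}$ of them are adjacent to a given $u<v$. So all degrees are at most $8pN\le\Delta$ and all codegrees are at most $2N^{0.04}\le N^{0.05}$. This proves the claim.

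{\bf Step 3.} \emph{Excluding $F$ from the complement.}

Fix a copy of $F$ in the complete graph on $[N]$. For each vertex $v$ of the copy, let $S_v$ be its set of earlier neighbors in the copy. Then $|S_v|\le N^{0.6}$ and $\sum_v|S_v|=|E(F)|$. If we do not abort and the copy shares no edge with $H_N$, then $I_v\cap S_v=\emptyset$ for every such $v$. By (c), applied conditionally at each of these vertices in turn, this has probability at most $2^{|V(F)|}e^{-p|E(F)|/2}$.

There are at most $N^{|V(F)|}$ copies, and $pk/36\ge\log(4N)$. So the sum of these probabilities is at most
$$\left(2Ne^{-pk/36}\right)^{|V(F)|}\le\frac12.$$
With positive probability, therefore, we obtain a triangle-free graph $H_N$ whose complement contains no copy of $F$. This proves (\ref{eq:goal3}).

It remains to give the matching construction. This is the known upper bound in (\ref{eq:old}), and we include the argument for all $s\ge3$. Let
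$$j=\left\lceil m^{1/s}(\log m)^{(s-2)/s}\right\rceil\qquad\text{and}\qquad t=\left\lceil m\Big/\binom j2\right\rceil,$$
and let $G$ be a subgraph with $m$ edges of the disjoint union of $t$ copies of $K_j$. Removing independent sets of size $j$ one at a time from a $K_s$-free graph shows that $r(K_s,G)\le r(K_s,K_j)+(t-1)j$. Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} proved that $r(K_s,K_j)=O(j^{s-1}/(\log j)^{s-2})$. Hence
$$r(K_s,G)=O\left(\frac{j^{s-1}}{(\log j)^{s-2}}+\frac mj\right)=O\left(\frac{m^{(s-1)/s}}{(\log m)^{(s-2)/s}}\right).$$
The case $s=3$ completes the proof. \qed

\end{document}
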